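\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Orth}{O}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Rotation equivalence and regular simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E15, 37A20}
\keywords{countable Borel equivalence relations, Borel reducibility,
spectral gap, rational rotations}

\begin{abstract}
Let \(\cR_n\) be the orbit equivalence relation of the rational rotations of
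the unit sphere in \(\R^n\). Calderoni used several superrigidity theorems to
show that \(\cR_n\) is not Borel reducible to \(\cR_m\) when \(n\geq 5\) and
\(m<n\). We give a short proof that needs none of them. Because of spectral
gap, a Borel homomorphism sends most small regular simplices to regular
simplices, and in lower dimension the image has to collapse to a point. The
same argument shows that \(\cR_4\) is not Borel reducible to \(\cR_3\).
\end{abstract}

\maketitle

\section{Introduction}

A Borel action of a countable group \(\Gamma\) on a standard Borel space \(X\)
partitions \(X\) into orbits. We write \(\cR(\Gamma\curvearrowright X)\) for
the resulting countable Borel equivalence relation. Given two such relations
\(E\) on \(X\) and \(F\) on \(Y\), a \emph{Borel homomorphism} from \(E\) to
\(F\) is a Borel map \(f\colon X\to Y\) that sends each \(E\)-class into an
\(F\)-class. It is a \emph{Borel reduction} if, in addition, distinct classes
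go into distinct classes. When a Borel reduction exists, \(E\) is \emph{Borel
reducible} to \(F\), in symbols \(E\leq_B F\). Each fiber of a Borel reduction
lies in one \(E\)-class, so it is countable.

Proofs that no reduction exists usually draw on ergodic theory. Adams and
Kechris~\cite{AdaKec} used Zimmer's cocycle superrigidity theorem to produce
continuum many pairwise incomparable countable Borel equivalence relations.
Building on their methods, Thomas~\cite{Tho03} showed that the isomorphism
problem for torsion-free abelian groups of finite rank gets strictly harder as
the rank grows. For recent results in this tradition see Calderoni and
Rupp~\cite{CalRup}.

This paper concerns a family of examples that come from Euclidean geometry.
Let \(\Sph^{n-1}\) be the unit sphere of \(\R^n\), let \(\mu\) be its rotation
invariant probability measure, and put
\[
\cR_n\coloneqq\cR(\SO_n(\Q)\curvearrowright\Sph^{n-1}).
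\]
Our purpose is to give a simple proof of the main theorem of~\cite{Cal}.

\begin{theorem}[Calderoni]\label{thm:main}
For every \(n\geq 5\) and every \(m<n\), we have \(\cR_n\not\leq_B\cR_m\).
\end{theorem}

The original proof, which is the only one we know of, treats the free and the
non-free part of the target action separately. For the free part it uses the
cocycle superrigidity theorem of Furman~\cite{Fur11} and Ioana~\cite{Ioa16},
followed by Margulis' normal subgroup and superrigidity theorems for
\(S\)-arithmetic groups. For the non-free part it uses a cocycle reduction
theorem derived from Zimmer's work. It also relies on the fact, due to
Margulis~\cite{Mar80}, that \(\SO_n(\Z[\frac15])\) is a dense subgroup of
\(\SO_n(\R)\) with property~\((\mathrm{T})\).

We keep only this last fact, and only for the spectral gap that it provides.
The rest of our argument consists of basic measure theory and the rank of a
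Gram matrix. It never distinguishes the free part, and it uses no arithmetic
property of the target group. Since spectral gap is also available in
dimensions three and four, we obtain a stronger statement.

\begin{theorem}\label{thm:strong}
Let \(n\geq 3\) and \(m<n\), and let \(\Delta\) be any countable subgroup of
\(\Orth_m(\R)\). Every Borel homomorphism from \(\cR_n\) to
\(\cR(\Delta\curvearrowright\Sph^{m-1})\) maps a \(\mu\)-conull set into a
single class.
\end{theorem}

In particular, this settles the case that was left open in~\cite{Cal}.

\begin{corollary}\label{cor:43}
\(\cR_4\not\leq_B\cR_3\). Hence the relations \(\cR_n\), for \(n\geq 2\), are
pairwise distinct up to Borel bi-reducibility.
\end{corollary}

The starting point of our proof is an idea of Ioana~\cite[Section~1.6]{Ioa16}.
For a homomorphism \(\theta\) between the orbit equivalence relations of two
translation actions on compact groups, he observed that
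\(x\mapsto\theta(x)^{-1}\theta(xt)\) is almost invariant when \(t\) is near the
identity. Spectral gap then makes this map almost constant, and he used this to
untwist the cocycle of \(\theta\). (See also~\cite{Ioa19}, where spectral gap
rules out countable-to-one homomorphisms into the orbit equivalence relations
of profinite actions.) We apply his observation to the inner product
\(\langle f(xu),f(xv)\rangle\), where \(f\) is a homomorphism between spheres,
\(u,v\) are nearby points, and \(x\) is a random rotation. What we add is a way
to conclude at once. By symmetry, the typical value of this inner product
depends only on the distance from \(u\) to \(v\). So \(f\) typically sends
\(n\) nearby equidistant points to \(n\) equidistant unit vectors with
nonnegative inner products. In \(\R^m\) such vectors must coincide.

Section~\ref{sec:prelim} collects standard facts, and
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Dimensions three and
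four are discussed in Section~\ref{sec:low}, which is not needed for
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, \(n\geq 3\), \(G=\SO_n(\R)\), and \(\lambda\) is the Haar
probability measure on \(G\). It is invariant under left and right
translations, and for each \(u\in\Sph^{n-1}\) the map \(x\mapsto xu\) pushes
\(\lambda\) forward to \(\mu\). We abbreviate
\(\lambda(\{x\in G:\varphi(x)\neq c\})\) to \(\lambda(\varphi\neq c)\), and
similarly for other conditions.

\subsection{Spectral gap}

Let \(L^2_0(G)\) be the space of square integrable functions of mean zero on
\(G\), with the unitary action \((g\xi)(x)=\xi(g^{-1}x)\).

\begin{definition}
We say that \(\SO_n(\Q)\) has \emph{spectral gap} if there are a finite
nonempty set \(S\subseteq\SO_n(\Q)\) and a constant \(\kappa\geq 1\) such that
\begin{equation}\label{eq:gap}
\|\xi\|^2\leq\kappa\max_{g\in S}\|g\xi-\xi\|^2
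\qquad\text{for all }\xi\in L^2_0(G).
\end{equation}
\end{definition}

Recall that a countable group \(\Gamma\) has \emph{property \((\mathrm{T})\)}
if for every unitary representation of \(\Gamma\) without nonzero invariant
vectors there are a finite \(S\subseteq\Gamma\) and \(\epsilon>0\) such that
\(\max_{g\in S}\|g\xi-\xi\|\geq\epsilon\|\xi\|\) for all vectors \(\xi\). The
next theorem comes from the solution of the Banach--Ruziewicz problem. (See
also~\cite[Theorem~6.4.4]{BHV}.)

\begin{theorem}[Margulis~\cite{Mar80}]\label{thm:Margulis}
If \(n\geq5\), then \(\SO_n(\Z[\frac15])\) has property \((\mathrm{T})\) and is
dense in \(\SO_n(\R)\).
\end{theorem}

\begin{corollary}\label{cor:gap}
If \(n\geq 5\), then \(\SO_n(\Q)\) has spectral gap.
\end{corollary}

\begin{proof}
By density and continuity, a vector of \(L^2_0(G)\) fixed by
\(\SO_n(\Z[\frac15])\) is fixed by \(G\). It is therefore constant, hence zero.
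Now property \((\mathrm{T})\) gives~\eqref{eq:gap}.
\end{proof}

Spectral gap forces almost invariant functions to be almost constant, as
in~\cite{Ioa16}. For real functions the constant can be taken to be a
\emph{median}, that is, a number \(c\) with \(\lambda(\varphi<c)\leq\frac12\)
and \(\lambda(\varphi>c)\leq\frac12\). Medians exist and depend only on the
distribution of \(\varphi\).

\begin{lemma}\label{lem:median}
Assume~\eqref{eq:gap}. Let \(c\) be a median of a Borel function
\(\varphi\colon G\to\R\), and let
\(D=\{x\in G:\varphi(gx)\neq\varphi(x)\text{ for some }g\in S\}\). Then
\(\lambda(\varphi\neq c)\leq4\kappa\lambda(D)\).
\end{lemma}

\begin{proof}
Let \(A\) be either \(\{\varphi<c\}\) or \(\{\varphi>c\}\), and put
\(\xi=1_A-\lambda(A)\). Then
\(\|\xi\|^2=\lambda(A)(1-\lambda(A))\geq\lambda(A)/2\), while for \(g\in S\)
\[
\|g\xi-\xi\|^2=\lambda(\{x:1_A(gx)\neq1_A(x)\})\leq\lambda(D).
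\]
So \(\lambda(A)\leq2\kappa\lambda(D)\). Add the two inequalities.
\end{proof}

\subsection{Points on the sphere}

We need a form of Lusin's theorem and a classical fact about equidistant
vectors.

\begin{lemma}\label{lem:Lusin}
Let \(\chi\) be a Borel map from \(\Sph^{n-1}\) to a countable set, and let
\(\epsilon>0\). There is \(s_0\in[0,1)\) such that for all
\(u,v\in\Sph^{n-1}\) with \(\langle u,v\rangle>s_0\),
\[
\lambda(\{x:\chi(xu)\neq\chi(xv)\})<\epsilon.
\]
\end{lemma}

\begin{proof}
By regularity of \(\mu\), there are finitely many compact sets, lying in
distinct fibers of \(\chi\), whose union \(K\) has \(\mu(K)>1-\epsilon/2\).
These sets are at positive distance from one another. So there is
\(s_0\in[0,1)\) such that \(\chi\) agrees on any two points of \(K\) with inner
product greater than \(s_0\). If \(\langle u,v\rangle>s_0\) and
\(\chi(xu)\neq\chi(xv)\), then \(xu\notin K\) or \(xv\notin K\). Each of these
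two events has measure less than \(\epsilon/2\).
\end{proof}

\begin{lemma}\label{lem:Gram}
Let \(0\leq s<1\). Then \(\R^d\) contains unit vectors \(w_1,\dotsc,w_n\) with
\(\langle w_i,w_j\rangle=s\) for all \(i\neq j\) if and only if \(d\geq n\).
\end{lemma}

\begin{proof}
The condition says that the Gram matrix of the \(w_i\) is \(M=(1-s)I+sJ\),
where \(J\) is the \(n\times n\) matrix of ones. Since \(M\) is positive
definite, such vectors are linearly independent. Conversely, the columns of
\(M^{1/2}\) are such vectors in \(\R^n\).
\end{proof}

\section{Collapsing regular simplices}\label{sec:proof}

The following proposition contains the whole argument.

\begin{proposition}\label{prop:fiber}
Suppose that \(n\geq3\) and that \(\SO_n(\Q)\) has spectral gap. Let \(m<n\),
let \(\Delta\leq\Orth_m(\R)\) be countable, and let \(f\) be a Borel
homomorphism from \(\cR_n\) to \(\cR(\Delta\curvearrowright\Sph^{m-1})\). Then
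some fiber of \(f\) has positive \(\mu\)-measure.
\end{proposition}

\begin{proof}
Fix \(S\) and \(\kappa\) as in~\eqref{eq:gap}, and enumerate \(\Delta\). For
\(g\in S\) and \(u\in\Sph^{n-1}\), let \(a_g(u)\) be the first element of
\(\Delta\) with \(f(gu)=a_g(u)f(u)\). Let \(\chi(u)\) consist of the tuple
\((a_g(u))_{g\in S}\) together with the signs of the \(m\) coordinates of
\(f(u)\). Then \(\chi\) is a Borel map into a countable set. Because the
elements of \(\Delta\) preserve inner products,
\begin{equation}\label{eq:color}
\chi(u)=\chi(v)\implies
\langle f(gu),f(gv)\rangle=\langle f(u),f(v)\rangle\geq0
\quad\text{for all }g\in S.
\end{equation}
Let \(s_0\) be given by Lemma~\ref{lem:Lusin} for \(\chi\) and
\(\epsilon=1/(4\kappa n^2)\), and fix \(s\in(s_0,1)\).

For \(u,v\in\Sph^{n-1}\) with \(\langle u,v\rangle=s\), define
\[
\varphi_{u,v}\colon G\to[-1,1],\qquad
\varphi_{u,v}(x)=\langle f(xu),f(xv)\rangle.
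\]
As \(n\geq3\), the group \(G\) acts transitively on such pairs \((u,v)\).
Moreover, \(\varphi_{hu,hv}(x)=\varphi_{u,v}(xh)\) for \(h\in G\). Thus all
the functions \(\varphi_{u,v}\) have the same distribution, and we may choose
a common median \(c\). By~\eqref{eq:color} applied to \(xu\) and \(xv\), for
all \(x\) outside a set of measure less than \(\epsilon\) we have
\(\varphi_{u,v}(gx)=\varphi_{u,v}(x)\geq0\) for every \(g\in S\). So
Lemma~\ref{lem:median} gives
\begin{equation}\label{eq:const}
\lambda(\varphi_{u,v}\neq c)<1/n^2
\qquad\text{whenever }\langle u,v\rangle=s.
\end{equation}
Also \(0\leq c\leq 1\), because \(\epsilon+1/n^2<1\).

We claim that \(c=1\). By Lemma~\ref{lem:Gram} there are
\(u_1,\dotsc,u_n\in\Sph^{n-1}\) with \(\langle u_i,u_j\rangle=s\) for all
\(i\neq j\). There are fewer than \(n^2\) such pairs, so by~\eqref{eq:const}
some \(x\in G\) satisfies
\[
\langle f(xu_i),f(xu_j)\rangle=c\qquad\text{for all }i\neq j.
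\]
These \(n\) unit vectors lie in \(\R^m\) and \(m<n\). Hence
Lemma~\ref{lem:Gram} excludes \(0\leq c<1\), which proves the claim.

Unit vectors with inner product \(1\) are equal, and \(s\in(s_0,1)\) was
arbitrary. So~\eqref{eq:const} shows that
\(\lambda(\{x:f(xu)=f(xv)\})>0\) for every pair \((u,v)\) in the nonempty open
set defined by \(s_0<\langle u,v\rangle<1\). Since \(\mu\times\mu\) has full
support and is invariant under the diagonal action of \(G\), Fubini's theorem
yields
\[
(\mu\times\mu)(\{(u,v):f(u)=f(v)\})
=\int\lambda(\{x:f(xu)=f(xv)\})\,d(\mu\times\mu)(u,v)>0.
\]
Therefore \(\mu(\{v:f(v)=f(u)\})>0\) for some \(u\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The fibers of a Borel reduction from \(\cR_n\) to \(\cR_m\) would be countable,
hence \(\mu\)-null. By Corollary~\ref{cor:gap} and
Proposition~\ref{prop:fiber}, this is impossible.
\end{proof}

\begin{remark}
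The signs recorded by \(\chi\) serve only to ensure that \(c\geq0\). They
matter when \(m=n-1\), since the \(n\) vertices of a regular simplex inscribed
in \(\Sph^{n-2}\) have pairwise inner products \(-1/(n-1)\).
\end{remark}

\section{Dimensions three and four}\label{sec:low}

To prove Theorem~\ref{thm:strong} we still need spectral gap for \(n=3,4\).
Let \(S_3\subseteq\SO_3(\Q)\) consist of the six rotations by the angles
\(\pm\arccos(-3/5)\) about the coordinate axes.

\begin{theorem}[Lubotzky--Phillips--Sarnak~\cite{LPS1,LPS2}]\label{thm:LPS}
The operator \(T=\sum_{g\in S_3}g\) has norm at most \(2\sqrt5\) on the space
\(L^2_0(\Sph^2)\) of square integrable functions of mean zero.
\end{theorem}

The passage from this theorem to higher dimensions is standard
(cf.~\cite[Chapter~2]{Sar}). We include the step that we need.

\begin{proposition}\label{prop:gap34}
\(\SO_3(\Q)\) and \(\SO_4(\Q)\) have spectral gap.
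\end{proposition}

\begin{proof}
Every nontrivial irreducible representation of \(\SO_3(\R)\) occurs in
\(L^2_0(\Sph^2)\), as a space of spherical harmonics. By the Peter--Weyl
theorem, \(\|T\|\leq2\sqrt5\) in every continuous unitary representation of
\(\SO_3(\R)\) without nonzero invariant vectors. For any vector \(\eta\) of
such a representation,
\[
\sum_{g\in S_3}\|g\eta-\eta\|^2=12\|\eta\|^2-2\langle T\eta,\eta\rangle
\geq(12-4\sqrt5)\|\eta\|^2\geq3\|\eta\|^2,
\]
and so
\begin{equation}\label{eq:three}
\|\eta\|^2\leq2\max_{g\in S_3}\|g\eta-\eta\|^2.
\end{equation}
This settles the case \(n=3\).

Now let \(G=\SO_4(\R)\), and let \(K,L\cong\SO_3(\R)\) be the stabilizers of
the basis vectors \(e_4\) and \(e_1\), respectively. Given \(x\in G\), choose
\(k\in K\) with \(kxe_4\perp e_1\), and then \(l\in L\) with \(lkxe_4=e_4\).
Then \(lkx\in K\), which shows that \(G=KLK\).

Let \(S\subseteq\SO_4(\Q)\) be the union of the copies of \(S_3\) in \(K\) and
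in \(L\). Take \(\xi\in L^2_0(G)\) and put \(r=\max_{g\in S}\|g\xi-\xi\|\). For
\(H\in\{K,L\}\), let \(\eta\) be the component of \(\xi\) orthogonal to the
\(H\)-invariant vectors. Then \(h\xi-\xi=h\eta-\eta\) for all \(h\in H\).
So~\eqref{eq:three} gives \(\|\eta\|\leq\sqrt2\,r\), and hence
\(\|h\xi-\xi\|\leq2\sqrt2\,r\) for all \(h\in H\). Since \(G=KLK\), we get
\(\|x\xi-\xi\|\leq6\sqrt2\,r\) for all \(x\in G\). Finally,
\(\int_G x\xi\,d\lambda(x)=0\), so averaging over \(x\) gives
\(\|\xi\|\leq6\sqrt2\,r\). This is~\eqref{eq:gap} with \(\kappa=72\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
By Corollary~\ref{cor:gap} and Proposition~\ref{prop:gap34}, the group
\(\SO_n(\Q)\) has spectral gap for every \(n\geq3\). So
Proposition~\ref{prop:fiber} provides a class whose preimage \(A\) has
\(\mu(A)>0\). The Borel set \(A\) is \(\SO_n(\Q)\)-invariant.
Applying~\eqref{eq:gap} to \(\xi(x)=1_A(xe_1)-\mu(A)\), we find that
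\(\xi=0\) almost everywhere. Hence \(\mu(A)=1\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:43}]
Under a Borel reduction the preimage of a class is countable, hence
\(\mu\)-null. So Theorem~\ref{thm:strong} gives \(\cR_n\not\leq_B\cR_m\)
whenever \(n>m\geq2\).
\end{proof}

\end{document}
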